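# Martingale Schrödinger bridges beyond finite entropy and irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff, Beiglböck, Bifronte and Ley identify the martingale Schrödinger bridge with a Gibbs coupling and with a Föllmer martingale. They assume that the marginals are irreducible, the entropic problem is finite, and its dual is attained. We remove all three assumptions when the terminal law has finite differential entropy. Every initial law below it in convex order then has a unique bridge, which solves a renormalised entropy problem and is an exponential family on each irreducible component. A Föllmer martingale with the given marginals exists if and only if they are irreducible. On the real line we obtain existence and uniqueness of the Gibbs coupling for every irreducible pair.

## 1. Introduction

Let $\mu,\nu$ be probability measures on $\mathbb R^d$ with finite first moments, in convex order. Let $\mathsf{MT}$ be the weakly compact set of martingale couplings $\pi=\mu(dx)\pi_x(dy)$. The pair is *irreducible* if, whenever $\mu(B)\nu(B')>0$, some $\pi\in\mathsf{MT}$ charges $B\times B'$. The martingale Schrödinger problem is
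$$\inf_{\pi\in\mathsf{MT}}H(\pi\,|\,\mu\otimes\nu).\tag{P}$$

Call $\pi\in\mathsf{MT}$ a *Gibbs coupling* if
$$\frac{d\pi}{d(\mu\otimes\nu)}(x,y)=e^{\ell_x(y)-u(y)},\qquad \ell_x(y)=\varphi(x)+h(x)\cdot(y-x).$$
We always use the lower semicontinuous convex version $u=\log\int e^{\ell_x}\mu(dx)$ of this *potential*. It is finite $(\mu+\nu)$-a.e.

Let $\bar\mu$ be any probability measure on $\mathbb R^d$. Let $(\bar X,Y)$ be a Schrödinger coupling of $\bar\mu$ and $\nu$, meaning one with density $e^{\bar\varphi(\bar x)+\psi(y)+\bar x\cdot y}$ relative to $\bar\mu\otimes\nu$. With an independent Brownian bridge $\beta$, the classical Schrödinger bridge is $Z_t=(1-t)\bar X+tY+\beta_t$. Its Doob martingale $M_t=E[Y\mid Z_s,\ s\le t]$ is a *Föllmer martingale* with base measure $\bar\mu$.

### Known results

- Nutz and Wiesel [NW] prove the Gibbs form, with integrable potentials, for $d=1$. They assume a finite-entropy martingale coupling equivalent to $\mu\otimes\nu$, and a support condition that forces $\mu$ to have compact support. They remark that the algebraic form survives without the support condition.
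- Carlier, Malamut and Sylvestre [CMS] prove dual attainment in every dimension under a condition stronger than irreducibility. Convergent algorithms under further hypotheses appear in [CCRW, KRW, BLS]. Hua, Song and Tudose [HST] treat finitely supported $\mu$ with slack in the convex order, and credit Kay with a similar result.
- Backhoff, Beiglböck, Bifronte and Ley [BBBL] prove the equivalence of the entropic, Gibbs and Föllmer descriptions, assuming a finite value, dual attainment and all exponential moments of $\nu$. Their continuous-time theorem assumes $H(\nu|\gamma)<\infty$, where $\gamma$ is the standard Gaussian.
- [BBBL] also announces work of Hasenbichler, Pammer and Schrott on dual attainment for irreducible pairs. I have not seen that work and claim no priority for existence of potentials in the irreducible, finite-value case.

These results concern finite values of (P). But (P) can be infinite for an irreducible pair on $[0,1]$ with smooth densities between $1/2$ and $3/2$ (Example A). It then selects no coupling.

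### New results

For a probability measure $p$, let $A(p)$ be the affine hull of its support and put $I(p)=\operatorname{ri}\operatorname{conv}\operatorname{supp}p$. A *tilt* of $p$ is a probability measure $e^\ell p$ with $\ell$ affine.

Let $L_A$ be Lebesgue measure on a flat $A$, with unit mass if $A$ is a point. For $p$ on $A$ with finite first moment, put
$$S_A(p)=-\int\log\frac{dp}{dL_A}\,dp\in[-\infty,\infty),$$
with value $-\infty$ if $p\not\ll L_A$. Write $S=S_{\mathbb R^d}$. Our hypothesis is
$$S(\nu)>-\infty.\tag{E}$$
It does not involve $\mu$. If $\nu$ has second moments, it is exactly the hypothesis $H(\nu|\gamma)<\infty$ of [BBBL].

**Theorem 1.** Assume (E). There is exactly one $m\in\mathsf{MT}$ with the following two properties, where $A_x=A(m_x)$, $I_x=I(m_x)$ and $S_x=S_{A_x}$.

(a) $S_x(m_x)$ is finite a.e., and every $\pi\in\mathsf{MT}$ satisfies $\pi_x(A_x)=1$ a.e.

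(b) For every $\pi\in\mathsf{MT}$, the integral $\int[S_x(m_x)-S_x(\pi_x)]\,\mu(dx)$ exists in $[0,\infty]$.

Moreover:

(c) The integral in (b) is at least $H(\pi|m)$.

(d) If (P) is finite, then $m$ is its minimiser.

(e) Every $\pi\in\mathsf{MT}$ satisfies $\pi_x(I_x)=1$ a.e. For $x,x'$ outside a $\mu$-null set, $I_x=I_{x'}$ implies that $m_{x'}$ is a tilt of $m_x$.

By (e), the $I_x$ are the irreducible components of De March and Touzi [DT], and no martingale coupling charges their relative boundaries. There may be uncountably many components, of different dimensions.

For convex $u$, define the *Jensen gap*
$$G_\pi(u)=\int\Big[\int u\,d\pi_x-u(x)\Big]\mu(dx)\in[0,\infty].$$
Beiglböck, Hasenbichler and Pammer [BHP] showed that it can depend on $\pi$ when $d\ge2$, and deduced that Bass martingales need not be optimal.

For a martingale $M_t=M_0+\int_0^t\sigma_s\,dB_s$ in the filtration of $M_0$ and an independent Brownian motion $B$, define the conditional energy
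$$\mathcal E_M(x)=\frac12E\Big[\int_0^1\frac{|\sigma_t-\mathrm{Id}|^2}{1-t}\,dt\ \Big|\ M_0=x\Big].$$

**Theorem 2.** Assume (E). The following are equivalent:

- $(\mu,\nu)$ is irreducible;
- a Gibbs coupling exists;
- a Föllmer martingale from $\mu$ to $\nu$ exists.

When they hold, we also have the following.

(a) The coupling $m$ is Gibbs. It is the only Gibbs coupling that maximises the Jensen gap of its own potential over $\mathsf{MT}$. This gap is bounded by a constant depending only on $\nu$.

(b) The couplings $m^n$ obtained from the finite-dimensional convex problems of Lemma 5 converge to $m$ in total variation.

(c) There is a Föllmer martingale $M$ with base measure $h_\#\mu$ and endpoint law $m$. If $\nu$ has second moments, then $\mathcal E_M<\infty$ a.e., and every martingale $M'$ as above from $\mu$ to $\nu$ satisfies
$$\int(\mathcal E_{M'}-\mathcal E_M)\,d\mu\ \ge\ H(\operatorname{Law}(M_0',M_1')\,|\,m).$$
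The integral vanishes only if $M'$ and $M$ have the same law.

The selection rule in (a) is needed even when (P) is finite (Example B).

**Theorem 3.** Do not assume (E).

(a) If $d=1$, every irreducible pair has exactly one Gibbs coupling $m$. It satisfies
$$\int[H(\pi_x|\nu)-H(m_x|\nu)]\,\mu(dx)=H(\pi|m)\qquad(\pi\in\mathsf{MT}).$$

(b) In any dimension, if (P) is finite, its minimiser has the tilt property in Theorem 1(e). It is Gibbs if and only if some finite-entropy martingale coupling is equivalent to $\mu\otimes\nu$.

I do not claim integrability of the potentials or moments of the base measure. The case $d\ge2$ in which (E) fails and (P) is infinite is not settled here.

The main idea is that a Gibbs coupling splits a fixed log-concave measure into log-concave pieces. This gives an estimate independent of $\mu$, which survives when the pieces collapse to lower dimension.

## 2. An estimate for log-concave pieces

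Translate so that $\mu$ and $\nu$ have mean zero. All minimisers that we choose as functions of a parameter are unique minimisers of jointly measurable, continuous finite-dimensional objectives. They are therefore measurable.

For a flat $A$, let $\rho_A=z_A^{-1}e^{-|y|}L_A$ be normalised to have mass one. Then
$$H(p|\rho_A)=-S_A(p)+\int|y|\,dp+\log z_A.\tag{1}$$
In particular, $S_A$ is concave. Put $\rho=\rho_{\mathbb R^d}$. Under (E), fix a finite Borel function $g\geq0$ with $\nu=g\rho$. Then $\log g\in L^1(\nu)$.

Let $\mathcal L$ be the space of finite log-concave measures, including zero, with the weak topology. For $\lambda\ne0$, the normalisation $\bar\lambda$ has an upper semicontinuous log-concave density $f_\lambda$ on $A(\lambda)$ [Bo]. Call $\lambda$ *full* if $A(\lambda)=\mathbb R^d$.

Let $b_\lambda,\Sigma_\lambda$ be the mean and covariance of $\bar\lambda$. Let $v_\lambda$ be half the sum of the logarithms of the nonzero eigenvalues of $\Sigma_\lambda$. Put
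$$N_\lambda(y)=\sup\{\xi\cdot(y-b_\lambda):\xi^\top\Sigma_\lambda\xi<1\}.$$
This equals $|\Sigma_\lambda^{-1/2}(y-b_\lambda)|$ on $A(\lambda)$ and is infinite elsewhere. We use three standard facts.

- **(L1)** $\mathcal L$ is closed, and $b_\lambda,\Sigma_\lambda$ are continuous on $\mathcal L\setminus\{0\}$ [Bo]. Thus the full measures form an open subset of $\mathcal L$.
- **(L2)** There is $C_0=C_0(d)\ge1$ such that $f_\lambda\le C_0e^{-v_\lambda-N_\lambda/C_0}$. This is the exponential envelope for isotropic log-concave densities [KS].
- **(L3)** If $\lambda_n\to\lambda$ and $\lambda$ is full, then $f_{\lambda_n}\to f_\lambda$ Lebesgue-a.e. [CS]. By convexity, convergence holds everywhere in the interior of $\operatorname{supp}\lambda$.

For full $\lambda$, define the convex function $D_\lambda=\log C_0-v_\lambda-\log f_\lambda$. By (L2) and a change of variables,
$$D_\lambda\ge N_\lambda/C_0\ge0,\qquad \int e^{D_\lambda/2}\,d\bar\lambda\le C_0\int e^{-|z|/(2C_0)}dz=:C_1.\tag{2}$$

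**Lemma 4.** Assume (E). Let $\lambda$ be a random full element of $\mathcal L$ with $E\lambda\le\rho$. For every Borel set $B$ and every $\delta>0$,
$$E\int_BD_\lambda\,g\,d\lambda\le2\int_B\log^+(g/\delta)\,d\nu+2\delta C_1.$$
In particular, $E\int D_\lambda g\,d\lambda\le K:=2\int\log^+g\,d\nu+2C_1$.

*Proof.* Young's inequality $ab\le a\log a-a+e^b$ gives $gD/2\le g\log^+(g/\delta)+\delta e^{D/2}$. Integrate and use (2). ∎

To keep track of supports, let $T_\lambda(y)$ be the infimum of all $a\ge0$ such that
$$\bar\lambda\ge e^{-a}t^d\,\big(z\mapsto(1-t)y+tz\big)_\#\bar\lambda\qquad\text{for all }t\in(0,1].$$
Set $N_0=T_0=0$. Both $N_\lambda(y)$ and $T_\lambda(y)$ are lower semicontinuous in $\lambda$: use (L1) for the first, and closedness of the defining condition for the second.

For $\lambda\ne0$, taking $t$ small shows that $T_\lambda(y)<\infty$ implies $y\in\operatorname{supp}\lambda$. For full $\lambda$, convexity and positivity give $D_\lambda((1-t)y+tz)\le D_\lambda(y)+D_\lambda(z)$. Hence $T_\lambda\le D_\lambda$.

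We also use the lower semicontinuity theorem for Young measures [Ba].

- **(Y)** Suppose $Q_n\to Q$ weakly on $\mathbb R^d\times\mathcal L$, and all have first marginal $\mu$. If $F\ge0$ is Borel and lower semicontinuous in its second variable, then $\int F\,dQ\le\liminf\int F\,dQ_n$.

## 3. Finite approximations and their limits

Fix increasing finite partitions generating the Borel sets, and put $\varepsilon_n=1/(n+1)$. Let $b_n(x)$ be the $\mu$-barycentre of the cell containing $x$. By martingale convergence, $b_n(x)\to x$ a.e. The existence part of the next lemma is a version of [HST, Proposition 3.3].

**Lemma 5.** Suppose $A(\nu)=\mathbb R^d$. There are affine functions $\ell_x^n$, depending only on the cell of $x$, such that
$$m_x^n=e^{\ell_x^n-u_n}\nu,\qquad u_n=\log\int e^{\ell_x^n}\mu(dx),$$
is a probability measure with mean $(1-\varepsilon_n)b_n(x)$. Put $m^n=\mu(dx)m^n_x(dy)$.

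Suppose $D(x,y)=u_n(y)-\ell_x^n(y)+a(x)+w(y)\ge0$, where $a$ is constant on cells and $w\in L^1(\nu)$. Then
$$(1-\varepsilon_n)\int D\,d\pi\le\int D\,dm^n\qquad(\pi\in\mathsf{MT}).\tag{3}$$

*Proof.* Drop $n$. Let $p_i>0$ and $b_i$ be the masses and barycentres of the non-null cells. Over tuples of affine functions, minimise
$$F(\ell)=\int\log\sum_ip_ie^{\ell_i}\,d\nu-\sum_ip_i\ell_i((1-\varepsilon)b_i).$$
Adding a common affine function does not change $F$, so assume $\sum p_i\ell_i=0$. The subtracted sum is then $(1-\varepsilon)\sum p_i\ell_i(b_i)$. By convex order, this is at most $(1-\varepsilon)\int\max_i\ell_i\,d\nu$. Therefore
$$F(\ell)\ge\varepsilon\int\max_i\ell_i\,d\nu+\log\min_ip_i.$$
The integral is positively homogeneous and is positive for $\ell\neq0$. Thus a minimiser exists. Its first-order conditions give the stated masses and means.

The couplings $m^n$ and $(1-\varepsilon)\pi+\varepsilon\mu\otimes\nu$ have the same marginals and the same mean of $y$ over each cell. They therefore give $D$ the same integral. This proves (3). ∎

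Assume (E) for the rest of this section. The measures $\lambda_x^n=e^{\ell_x^n-u_n}\rho$ are full and log-concave, with
$$g\lambda_x^n=m_x^n,\qquad\int\lambda_x^n\,\mu(dx)=\rho.$$
Let $Q_n$ be the law of $(x,\lambda_x^n)$ under $\mu$. Applying (3) with $w(y)=|y|$, and then Lemma 4, gives
$$(1-\varepsilon_n)\iint D_\lambda\,d\pi_x\,dQ_n\le\iint D_\lambda g\,d\lambda\,dQ_n\le K.\tag{4}$$
Since the mean measure is always $\rho$, Markov's inequality and Prokhorov's theorem show that $(Q_n)$ is tight. Fix a subsequential limit $Q=\mu(dx)Q_x(d\lambda)$.

**Lemma 6.** We have $\int\lambda\,dQ\le\rho$, and $Q$-a.s. $g\lambda$ is a probability measure with mean $x$. The kernel $m_x^0=\int g\lambda\,Q_x(d\lambda)$ defines $m^0\in\mathsf{MT}$.

Put $A_x=A(m_x^0)$. Then $A(\lambda)=A_x$ holds $Q$-a.s. Every $\pi\in\mathsf{MT}$ satisfies
$$\pi_x(\operatorname{supp}\lambda)=1\quad Q\text{-a.s.},\qquad\iint N_\lambda\,d\pi_x\,dQ\le2(C_0+1)K.\tag{5}$$

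*Proof.* Testing against nonnegative bounded continuous functions gives $\int\lambda\,dQ\le\rho$. Hence, under $Q$ and every $Q_n$,
$$E\Big|\int\phi\,d\lambda-\int\phi'\,d\lambda\Big|\le\|\phi-\phi'\|_{L^1(\rho)}.$$
Approximating by bounded continuous functions, we see that the law of $(x,\int\phi\,d\lambda)$ converges for every Borel $\phi\in L^1(\rho)$. The choices $\phi=g$ and $\phi=gy_i$ give the mass and mean of $g\lambda$. The second marginal of $m^0$ is a probability measure bounded by $\nu$, so it equals $\nu$.

Apply (Y) to $F(x,\lambda)=\int(N_\lambda+T_\lambda)\,d\pi_x$, which is lower semicontinuous in $\lambda$ by Fatou's lemma. Since $N_\lambda+T_\lambda\le(C_0+1)D_\lambda$ for full $\lambda$, (4) gives (5).

Taking $\pi=m^0$ in (5) gives $A_x\subset A(\lambda)$ a.s. Conversely, $g\lambda$ is a.s. concentrated on $A_x$, because its average $m_x^0$ is. Since $g\lambda\ll L_{A(\lambda)}$, the inclusion cannot be strict. ∎

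**Lemma 7.** There is a real Borel function $c$ such that the functions $(S_{A_x}(\pi_x)-c(x))^+$, $\pi\in\mathsf{MT}$, are bounded in $L^2(\mu)$, and $S_{A_x}(m_x^0)-c(x)\in L^1(\mu)$.

*Proof.* Let $p$ be a probability measure on $A=A(\lambda)$ and put $s=1+\int N_\lambda\,dp$. Comparison with the density proportional to $e^{-N_\lambda/s}$ gives
$$S_A(p)\le v_\lambda+C(d)+d\log\Big(1+\int N_\lambda\,dp\Big).\tag{6}$$
On the other hand, $f_\lambda\le C_0e^{-v_\lambda}$ and $\log\lambda(\mathbb R^d)\le\lambda(\mathbb R^d)$ give
$$S_A(g\lambda)\ge v_\lambda-R_\lambda,\qquad R_\lambda=\log C_0+\int(1+g\log^+g)\,d\lambda.\tag{7}$$
Here $R\in L^1(Q)$ by (E).

We claim that $v_\lambda$ is $Q_x$-integrable for a.e. $x$. By (1) and (7),
$$v_\lambda\le R_\lambda+\log z_{A_x}+\int|y|g\,d\lambda,$$
which is an integrable upper bound. For a lower bound, note that $m_x^0\ll L_{A_x}$. Choose a probability measure $p$ with bounded density on $A_x$ that is dominated by a multiple of $m_x^0$. Its entropy is finite. Now apply (6), and (5) with $\pi=m^0$.

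Set $c(x)=\int v_\lambda\,Q_x(d\lambda)$. Integrating (6) and using Jensen's inequality gives
$$S_{A_x}(\pi_x)-c(x)\le C(d)+d\log\Big(1+\iint N_\lambda\,d\pi_x\,dQ_x\Big).$$
The right side is bounded in $L^2(\mu)$ by (5). Finally, concavity and (7) give $S_{A_x}(m_x^0)-c(x)\ge-\int R\,dQ_x$. ∎

## 4. Renormalised minimisation

Write $\mathsf s(t)=1/(1+e^{-t})$. The next lemma uses the overlap criterion from logistic regression [Si]. A two-point reduction also appears, for Bass couplings, in [BHP].

**Lemma 8.** Let $p,p'$ have finite first moments, with $A(p)=A(p')=A$ and $I(p)\cap I(p')\ne\emptyset$. There is a unique affine function $\ell$ on $A$ such that
$$r=\mathsf s(\ell)(p+p'),\qquad r'=\mathsf s(-\ell)(p+p')$$
have the same masses and means as $p$ and $p'$, respectively. If $p,p'$ have finite entropy relative to a probability measure $\sigma$, then
$$H(p|\sigma)+H(p'|\sigma)=H(r|\sigma)+H(r'|\sigma)+H(p|r)+H(p'|r').\tag{8}$$

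*Proof.* The requirements are the first-order conditions for the strictly convex function
$$\ell\mapsto\int\log(1+e^{-\ell})\,dp+\int\log(1+e^\ell)\,dp'.$$
It dominates $\int\ell^-dp+\int\ell^+dp'$. If this lower bound vanishes, then $\ell=0$ on the nonempty relatively open set $I(p)\cap I(p')$, so $\ell=0$ on $A$. The function is therefore coercive.

For (8), put $w=\log(dr'/d\sigma)\in L^1(p+p')$. Then $\log(dr/d\sigma)=w+\ell$. Since $p+p'=r+r'$ and $\int\ell\,dp=\int\ell\,dr$,
$$\int(w+\ell)\,dp+\int w\,dp'=\int(w+\ell)\,dr+\int w\,dr'.$$
This is (8). ∎

**Proposition 9.** Let $\sigma_x$ be a probability kernel and $e$ a real Borel function. Suppose that the integrands of
$$J(\pi)=\int[H(\pi_x|\sigma_x)+e(x)]\,\mu(dx),\qquad\pi\in\mathsf{MT},$$
have uniformly integrable negative parts, and that $J\not\equiv\infty$. Then $J$ has a minimiser $m$, and
$$J(\pi)-J(m)\ge H(\pi|m).\tag{9}$$
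Suppose also that $\sigma_x$ is a.e. a function of $A(m_x)$. Then there is a $\mu$-full set $\Gamma$ with the following property: if $x,x'\in\Gamma$, $A(m_x)=A(m_{x'})$ and $I(m_x)\cap I(m_{x'})\ne\emptyset$, then $m_{x'}$ is a tilt of $m_x$.

*Proof.* **Existence.** Let $J_k$ be the integral restricted to $\{|e|\le k\}$. Restriction to a Borel set of starting points is weakly continuous when the first marginal is fixed. Thus $J_k$ is lower semicontinuous.

Uniform integrability gives $\delta_k\to0$ with $J\ge J_k-\delta_k$. Also $J_k\to J$ pointwise. Hence $J=\sup_k(J_k-\delta_k)$ is lower semicontinuous and attains its minimum.

**Inequality (9).** This is the Pythagorean inequality of Csiszár [Cs], in renormalised form. Suppose $J(\pi)<\infty$ and put $\pi^t=(1-t)m+t\pi$. Integrating the corresponding identity for the kernels gives
$$(1-t)J(m)+tJ(\pi)=J(\pi^t)+(1-t)H(m|\pi^t)+tH(\pi|\pi^t).$$
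Therefore $J(\pi)-J(m)\ge H(\pi|\pi^t)$. Let $t\downarrow0$ and use lower semicontinuity.

**Tilts.** Let $\kappa=\mu(dx)\kappa_x(dx')$ be the law of two $\mu$-distributed points that are conditionally independent copies given $A(m_x)$. It is symmetric, and $\kappa$-a.s. the two flats agree.

Fix $k$. If $I(m_x)$ meets $I(m_{x'})$ and both $H(m_x|\sigma_x)$ and $H(m_{x'}|\sigma_{x'})$ are at most $k$, let $(r_{x,x'},r_{x',x})$ be given by Lemma 8. Otherwise put $r_{x,x'}=m_x$.

By symmetry, $\pi_x=\int r_{x,x'}\,\kappa_x(dx')$ defines an element of $\mathsf{MT}$. Convexity, symmetry and (8) give
$$0\le J(\pi)-J(m)\le\int[H(r_{x,x'}|\sigma_x)-H(m_x|\sigma_x)]\,d\kappa=-\int H(m_x|r_{x,x'})\,d\kappa.$$
Both integrands are bounded by $2k$ in absolute value. Thus $m_x=r_{x,x'}$ and $m_{x'}=r_{x',x}$ a.s. Letting $k\to\infty$, we conclude that for $\kappa$-a.e. pair,
$$I(m_x)\cap I(m_{x'})\ne\emptyset\quad\Longrightarrow\quad m_{x'}\text{ is a tilt of }m_x.\tag{10}$$

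Let $\Gamma$ consist of those $x$ for which (10) holds for $\kappa_x$-a.e. $x'$, and for which the tilt class of $x$ has positive $\kappa_x$-measure. This set is $\mu$-full. Indeed, condition on the flat $A$. The sets $\{x:z\in I(m_x)\}$, with $z$ in a countable dense subset of $A$, cover almost all $x$. By (10), each lies in a single tilt class up to a null set.

Finally, let $x,x'\in\Gamma$ be as in the statement. Since $\kappa_x=\kappa_{x'}$, the class of $x'$ contains a point $x''$ for which the pair $(x,x'')$ satisfies (10). As $I(m_{x''})=I(m_{x'})$, all three kernels are tilts of one another. ∎

## 5. Proof of Theorem 1

**Existence, uniqueness and (c).** Take $A_x$ and $c$ from Lemmas 6 and 7. Apply Proposition 9 with
$$\sigma_x=\rho_{A_x},\qquad e(x)=c(x)-\log z_{A_x}.$$
Its hypotheses follow from (1) and Lemma 7, and $J(m^0)<\infty$. The minimiser has finite $S_{A_x}(m_x)$ a.e. Hence $m_x\ll L_{A_x}$ and $A(m_x)=A_x$, so the tilt conclusion of Proposition 9 applies too.

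The terms involving $|y|$ cancel in $J(\pi)-J(m)$. Thus (5) and (9) give (a), (b) and (c). They also give $m^0\ll m$.

If $m'$ satisfies (a) and (b), then its flats equal $A_x$ a.e. The integrals in (b) for $(m,m')$ and $(m',m)$ are nonnegative and opposite. Both vanish, and (c) gives $m'=m$.

**Proof of (d).** A finite-entropy coupling has kernels absolutely continuous with respect to $\nu$. Hence $A_x=\mathbb R^d$ a.e. The function $\log(d\nu/dy)$ is $\nu$-integrable, and
$$H(\pi_x|\nu)=-S(\pi_x)-\int\log(d\nu/dy)\,d\pi_x.$$
The last term has the same $\mu$-integral for every $\pi$. Thus (c) implies (d).

**Proof of (e).** The tilt property has been proved. Fix $\pi\in\mathsf{MT}$. Take $(X,Y)\sim\pi$ and $(X',Y)\sim m$, with $X,X'$ conditionally independent given $Y$. Since $m_x\ll L_{A_x}$, we have $Y\in I_{X'}$ a.s.

We first show that $A_X=A_{X'}$. On the direction space of $A_{X'}$, the function
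$$\xi\mapsto\int\log(1+e^{\xi\cdot(z-Y)})\,m_{X'}(dz)$$
is strictly convex. It is coercive because $Y\in I_{X'}$. At its minimiser, the measure
$$\eta(dz)=\mathsf s(\xi\cdot(z-Y))\,m_{X'}(dz)$$
has barycentre $Y$. It is equivalent to $m_{X'}$ and bounded by it.

Put $\theta=\eta-\eta(\mathbb R^d)\delta_Y$, which has zero mass and zero first moment. Both $\delta_Y+\theta$ and $m_{X'}-\theta$ are nonnegative. Therefore
$$\tilde\pi=\tfrac12E[\delta_X\otimes(\delta_Y+\theta)]+\tfrac12E[\delta_{X'}\otimes(m_{X'}-\theta)]$$
belongs to $\mathsf{MT}$. By (a) for $\tilde\pi$, the measure $\eta$ is a.s. concentrated on $A_X$. Thus $A_{X'}\subset A_X$. Their dimensions have the same law, so $A_{X'}=A_X$ a.s.

Now draw $\lambda\sim Q_X$, conditionally independently of $(X',Y)$ given $X$. Work in the common flat $A=A_X=A_{X'}=A(\lambda)$. Almost surely:

- $Y\in\operatorname{supp}\lambda$, by (5);
- $Y$ is a Lebesgue density point of $\{g>0\}\cap A$ in $A$, because $g(Y)>0$ and $m_{X'}\ll L_A$;
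- $g\lambda$ is concentrated on $I_X$, because $m^0\ll m$.

The convex set $\operatorname{supp}\lambda$ has positive lower density in $A$ at each of its points, and $\lambda$ is equivalent to $L_A$ on it. By the first two facts, $g\lambda$ charges every relative neighbourhood of $Y$, including $I_{X'}$. By the third, $I_X$ meets $I_{X'}$. Proposition 9 now shows that
$$m_X\text{ and }m_{X'}\text{ are a.s. tilts of one another.}\tag{11}$$
In particular, $Y\in I_{X'}=I_X$. ∎

## 6. Proof of Theorem 2

A Gibbs coupling is equivalent to $\mu\otimes\nu$. So is the endpoint law of a Föllmer martingale, since $M_0$ is a function of $\bar X$. The existence of either therefore implies irreducibility. From now on, assume irreducibility.

**Step 1: $m$ is Gibbs.** For a rational open ball $O$, let $B=\{x:m_x(O)>0\}$. In the construction above, (11) gives $1_B(X)=1_B(X')$. Conditional independence then gives
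$$P(X\in B\mid Y)=P(X'\in B\mid Y)\in\{0,1\}.$$
The set $B'=\{y:P(X'\in B\mid Y=y)=0\}$ does not depend on $\pi$. It satisfies $\nu(B')=1-\mu(B)$, and $\pi(B\times B')=0$ for every $\pi\in\mathsf{MT}$. Irreducibility forces $\mu(B)\in\{0,1\}$.

Thus almost all $m_x$ have the same support, which must be $\operatorname{supp}\nu$. In particular, $A_x=\mathbb R^d$ and $I_x=I(\nu)$. By Theorem 1(e), $m_x=e^{\ell_x}m_{x_0}$ for a fixed $x_0$. Integration gives $\nu=e^um_{x_0}$, so $m$ is Gibbs.

**Step 2: passing to the limit in (4).** Now $\lambda$ is full $Q$-a.s. By (5) with $\pi=m$, the interior of its support contains $I(\nu)$. This set carries almost every $\pi_x$, by Theorem 1(e).

Let $D_\lambda^\circ(y)=D_\lambda(y)$ when $\lambda$ is full and $y$ is interior to its support, and let it be zero otherwise. By (L1) and (L3), it is lower semicontinuous in $\lambda$. Hence (Y) gives
$$\iint D_\lambda\,d\pi_x\,dQ\le\liminf_n\iint D_\lambda\,d\pi_x\,dQ_n.$$

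For the other side of (4), put $\Phi_R(\lambda)=\int_{\{g\le R\}}D_\lambda g\,d\lambda$. This is continuous on full measures by (L1), (L3) and dominated convergence, using
$$D_\lambda e^{-D_\lambda}\le2e^{-N_\lambda/(2C_0)}.$$
Under $Q_n$, the measure $g\lambda$ has mass one. Jensen's inequality and (2) give $\Phi_R(\lambda)^2\le C(d)R\,\lambda(\mathbb R^d)$. Thus $\Phi_R$ is bounded in $L^2(Q_n)$, and $\int\Phi_R\,dQ_n\to\int\Phi_R\,dQ$.

By Lemma 4, the contribution of $\{g>R\}$ is uniformly small: first take $\delta$ small, then $R$ large. We conclude that
$$\iint D_\lambda\,d\pi_x\,dQ\le\iint D_\lambda g\,d\lambda\,dQ\le K\qquad(\pi\in\mathsf{MT}).\tag{12}$$

**Step 3: convergence.** Let $\lambda$ be full, and let $p=g\lambda$ and $p'$ be probability measures that integrate $D_\lambda$ and $\log g$. Since $\log(dp/dy)=\log g-D_\lambda+\text{const}$,
$$S(p)-S(p')=H(p'|p)+\int(D_\lambda-\log g)\,d(p-p').\tag{13}$$
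Take $p'=m_x$ and integrate against $Q$. The $\log g$ terms cancel. By (12), concavity and Theorem 1(b),
$$\int H(m_x|g\lambda)\,dQ\le\int[S(g\lambda)-S(m_x)]\,dQ\le\int[S(m_x^0)-S(m_x)]\,d\mu\le0.$$
Hence $g\lambda=m_x$ holds $Q$-a.s.

The function $2\wedge\|1_{\{g\le R\}}g\lambda-m_x\|_{TV}$ is continuous in full $\lambda$, by (L3) and Scheffé's lemma. Extend it by the value $2$ to obtain an upper semicontinuous function on $\mathcal L$. Applying (Y) to $2$ minus this function, and accounting for the truncation, gives
$$\limsup_n\|m^n-m\|_{TV}\le2\nu(g>R)$$
along our subsequence. Let $R\to\infty$. Every subsequence of $(Q_n)$ has a convergent subsequence, and $m$ is unique. This proves (b).

**Step 4: the selection rule.** Let $\tilde m$ be any Gibbs coupling, with potential $\tilde u$ and affine functions $\tilde\ell_x$. The measures $\lambda_x=e^{\tilde\ell_x-\tilde u}\rho$ satisfy the hypotheses of Lemma 4, and
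$$0\le D_{\lambda_x}=\tilde u-\tilde\ell_x+|\cdot|+\text{const}(x).$$
Consequently $G_{\tilde m}(\tilde u)\le\iint D_{\lambda_x}\,d\tilde m_x\,d\mu\le K$.

If $\tilde m$ maximises this gap, then (13) gives
$$\int[S(\tilde m_x)-S(\pi_x)]\,d\mu=H(\pi|\tilde m)+G_{\tilde m}(\tilde u)-G_\pi(\tilde u)\ge0.$$
The uniqueness in Theorem 1 yields $\tilde m=m$.

Conversely, $g\lambda=m_x$ implies that, for $Q$-a.e. $(x,\lambda)$,
$$D_\lambda=u-\ell_x+|\cdot|+\text{const}\qquad\nu\text{-a.e.}$$
Both sides are continuous on $I(\nu)$. They therefore agree on $I(\nu)\cap\operatorname{supp}\nu$, which carries $\pi_x$. So (12) says that $G_\pi(u)\le G_m(u)$. This proves (a).

**Step 5: continuous time.** Let $(X,Y)\sim m$ and $\bar X=h(X)$. Since $x$ is the mean of $m_x\propto e^{h(x)\cdot y-u(y)}\nu$, the variables $X$ and $\bar X$ determine each other. Thus $(\bar X,Y)$ is a Schrödinger coupling, and its Föllmer martingale has $(M_0,M_1)=(X,Y)$.

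Given $X=x$, the process $Z_t+(1-t)(x-h(x))$ is the Schrödinger bridge from $\delta_x$ to $m_x$. It generates the same filtration as $Z$.

Suppose $\nu$ has second moments, and let $\gamma_x$ be the standard Gaussian centred at $x$. We use the following result [BBBL, Proposition 4.8 and Remark 4.9], which goes back to Föllmer, Lehec [Le] and Eldan–Mikulincer [EM].

> A martingale from $\delta_x$ to $p$ has energy at least $H(p|\gamma_x)$. If this entropy is finite, the Doob martingale of the Schrödinger bridge attains it, and it is the only minimiser in law.

Hence $\mathcal E_M(x)=H(m_x|\gamma_x)<\infty$. For $\pi=\operatorname{Law}(M_0',M_1')$,
$$\mathcal E_{M'}(x)-\mathcal E_M(x)\ge S(m_x)-S(\pi_x)+\tfrac12\int|y|^2\,d(\pi_x-m_x).$$
Integrate and use Theorem 1(c). If the integral vanishes, then $\pi=m$ and the conditional energy is minimal a.e. Thus $M'$ has the law of $M$. ∎

## 7. Proof of Theorem 3

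**Part (b).** Apply Proposition 9 with $\sigma_x=\nu$ and $e=0$. This gives the tilt property. If some finite-entropy $\pi\in\mathsf{MT}$ is equivalent to $\mu\otimes\nu$, then (9) gives $\pi\ll m$. Thus almost all $m_x$ are equivalent to $\nu$ and are tilts of one another. As in Step 1 above, $m$ is Gibbs. For the converse, take $\pi=m$.

**Part (a).** The case of a Dirac measure $\nu$ is trivial, so exclude it.

*A replacement for Lemma 4.* Let $(X,Y)$ be any coupling with density $e^{\ell_x-u}$ relative to $\mu\otimes\nu$, where $u=\log\int e^{\ell_x}d\mu$. Put
$$D(x,y)=\sup_z[\ell_x(z)-u(z)]-[\ell_x(y)-u(y)]\ge0.$$
Given $Y=y$, the slope $h(X)$ of $\ell_X$ has log-Laplace transform $t\mapsto u(y+t)-u(y)$. Thus $D(X,y)$ is the Cramér transform of its conditional law, evaluated at $h(X)$. The two one-sided Chernoff bounds give $P(D>s\mid Y)\le2e^{-s}$. Therefore $ED\le2$.

In particular, every Gibbs coupling $m$ has $G_m(u)\le2$. For the approximations of Lemma 5, (3) gives
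$$\int\Delta(t)u_n''(t)\,dt=\int u_n\,d(\nu-\mu)\le4,\qquad\Delta(t)=\int(y-t)^+\,d(\nu-\mu).\tag{14}$$

*Compactness.* Let $I=I(\nu)$, and let $\hat I$ be $I$ together with those endpoints that are atoms of $\nu$. Irreducibility gives $\mu(I)=1$, because mass starting at an endpoint cannot move. It also gives $\Delta>0$ on $I$, because no martingale can cross or leave a zero of $\Delta$. At a right endpoint $b\in\hat I$,
$$\Delta(t)\ge(b-t)\big[\nu(\{b\})-\mu((t,b))\big].$$
The analogous bound holds at a left endpoint.

Subtract a common affine function from $u_n$ and the $\ell^n_x$ so that $u_n(0)=u_n'(0)=0$. Then $u_n(y)=\int_0^y(y-t)u_n''(t)\,dt\ge0$. By (14), these functions are uniformly bounded on each compact subinterval of $\hat I$. Pass to a subsequence converging pointwise on $\hat I$ to a function $\tilde u$.

*Existence.* Choose a nonnegative $w\in L^1(\nu)$ such that $w(y)/(1+|y|)\to\infty$ as $y$ leaves compact subsets of $\hat I$. Put $W_n(x)=\int w\,dm_x^n$, so that $\int W_n\,d\mu=\int w\,d\nu$. By Fatou's lemma, $(W_n(x))$ has a bounded subsequence for a.e. $x$.

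Fix such an $x\in I$ with $b_n(x)\to x$. Along any such subsequence, the measures $m_x^n$ are tight in $\hat I$ and have uniformly integrable first moments. Moreover, the coefficients of $\ell_x^n$ are bounded, for the following reasons.

- For each $t\in I$, the values $\ell_x^n(t)$ are bounded above. Indeed, $m_x^n$ has mass one, and $\nu$ charges compact subsets of $\hat I$ on both sides of $t$.
- If the slopes tended to $+\infty$, then $m_x^n((-\infty,t])\to0$ for every $t\in I$. Taking $t>x$ contradicts convergence of the means. The case $-\infty$ is symmetric.
- Once the slopes are bounded, tightness bounds the intercepts below.

Any limit $\ell_x$ gives a probability measure $m_x=e^{\ell_x-\tilde u}\nu$ with mean $x$. This determines $\ell_x$: if $p'=e^\ell p$ has the same mean as $p$, then $H(p|p')+H(p'|p)=\int\ell\,d(p'-p)=0$.

It follows that $(\ell_x^n-\ell_x)1_{\{W_n(x)\le R\}}\to0$ a.e., for every $R$. Markov's inequality gives $\ell_x^n\to\ell_x$ in $\mu$-measure. By Fatou's lemma, $\int m_x\,d\mu\le\nu$. Both sides have mass one, so $m$ is a Gibbs coupling.

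*Optimality and uniqueness.* Let $m$ be any Gibbs coupling, with potential $u$. On its domain, $u$ is an affine function plus a nonnegative mixture of the functions $(y-t)^+$ and $(t-y)^+$. By Tonelli's theorem, $G_\pi(u)$ is independent of $\pi$, as in [BNT]. It is therefore at most $2$. Integrating
$$H(\pi_x|\nu)-H(m_x|\nu)=H(\pi_x|m_x)+\int u\,d(m_x-\pi_x)$$
gives the stated identity. Applying it in both directions to two Gibbs couplings shows that they coincide. ∎

## 8. Two examples

### A. Smooth irreducible marginals with infinite value

Let $\nu$ be uniform on $(0,1)$. Put
$$\Delta(t)=\varepsilon e^{-1/(t(1-t))},\qquad\mu=(1-\Delta'')\nu,$$
where $0<\varepsilon\le1$ is small enough that $|\Delta''|\le1/2$. The masses and means agree, and $\int(y-t)^+d(\nu-\mu)=\Delta(t)>0$ on $(0,1)$. So the pair is in convex order and is irreducible [BNT].

Let $u''=1/\Delta$ and $B(x,y)=u(y)-u(x)-u'(x)(y-x)$. By Tonelli's theorem, $\int B\,d\pi=\int\Delta u''=1$ for every $\pi\in\mathsf{MT}$.

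For $x<1/2$, we have $u''\ge e^{1/(2x)}$ on $(0,2x)$. Hence $B(x,y)\ge\frac12xe^{1/(2x)}(y-x)^2$ for all $y\in(0,1)$. The entropy inequality gives
$$H(\pi_x|\nu)+\int B(x,y)\,\pi_x(dy)\ge-\log\int e^{-B(x,y)}\nu(dy)\ge\frac1{4x}+\frac12\log x-C.$$
The right side has $\mu$-integral $+\infty$ near zero. Thus every martingale coupling has infinite entropy, although Theorems 1, 2 and 3(a) apply. Products give such examples in every dimension.

### B. A non-optimal Gibbs coupling

This example uses the phenomenon found in [BHP] for Bass martingales, with a different construction. Identify $\mathbb R^2$ with $\mathbb C$. Let $z^2+\frac32z+4=0$, so that $|z|=2$, and put
$$R(t)=(t-1)(t^2+\tfrac32t+4),\qquad\tilde R(t)=(t-5)R(t)=t^4-\tfrac92t^3-\tfrac{33}2t+20.$$
Let $(a_j)_{j\in\mathbb Z}$ solve
$$a_{j+4}=Aa_{j+3}+Ba_{j+1}-Ca_j,\qquad(A,B,C)=(\tfrac92,\tfrac{33}2,20),$$
with $(a_0,\dots,a_4)=(0,0,1,0,0)$. Then $a_j=\alpha5^j-L(z^j)$ for a nonconstant real affine function $L$. Applying $R$ and $\tilde R/(t-1)$ as polynomials in the shift gives $\alpha=1/292$ and $-L(0)=7/52$.

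The sequence $\chi_j=a_{j+3}-Ba_j$ satisfies $\chi_0=0$ and $\chi_{j+1}=A\chi_j+(AB-C)a_j$. Since $AB>C$, induction gives $a_j>0$ for $j\ge5$. The same argument applies to the reversed sequence $a_{4-j}$, whose coefficients are $(B/C,A/C,1/C)$. Together with the asymptotics at $\pm\infty$, this gives $c>0$ such that
$$a_j\ge c(1+5^j)\qquad(j\notin\{0,1,3,4\}).$$

For $j\ge0$, let $\omega_j$ be the uniform probability measure on the disc with centre $z^j$ and radius $\varepsilon5^{-j}$. Let $U=\alpha5^j$ on this disc, and put $\ell_k(y)=5^kL(z^{-k}y)$ for $k\ge0$. On disc $j$,
$$U-\ell_k=5^ka_{j-k}+O(\varepsilon5^{k-j}),$$
and the error has $\omega_j$-mean zero. For small $\varepsilon$, this expression is uniformly bounded when $j-k\in\{0,1,3,4\}$. Otherwise it is at least $\frac c2(5^k+5^j)$.

Put $\omega=\sum_j\omega_j$ and $n_k=c_05^{-k}e^{\ell_k-U}\omega$, where $c_0$ makes the masses sum to one. Let $x_k$ be the barycentre of $n_k$. The $x_k$ are distinct, since distinct tilts have distinct means. Thus $\pi=\sum_k\delta_{x_k}\otimes n_k$ is a Gibbs coupling of its marginals $\mu,\nu$.

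We have $\mu(\{x_k\})\asymp5^{-k}$, and $d\nu/d\omega\asymp5^{-j}$ on disc $j$. So $\nu$ has second moments and satisfies (E). Every coupling has finite entropy, because $\mu$ has finite Shannon entropy.

For a polynomial $q=\sum q_it^i$, write $\omega[q]=\sum q_i\omega_i$. If $R$ divides $q$, this signed measure has zero mass and zero first moment. Define
$$\theta=5\,\delta_{x_0}\otimes\omega[R]+\sum_{k\ge0}5^{-k}\delta_{x_k}\otimes\omega[t^k\tilde R].$$
Its second marginal vanishes, because $\sum_k5^{-k}t^k(t-5)$ telescopes to $-5$. Since $\tilde R$ has no quadratic term, $d\theta/d\pi$ is bounded. Hence $\pi+s\theta\in\mathsf{MT}$ for small $|s|$.

The log-density of $\pi$ is $\ell_k-U$ plus integrable functions of one variable. Therefore
$$\frac d{ds}\Big|_{s=0}H(\pi+s\theta\,|\,\mu\otimes\nu)=-5\sum_iR_ia_i-\sum_k\sum_i\tilde R_ia_i=-\frac52.$$
So $\pi$ does not minimise (P). By Theorems 1 and 2, the minimiser is a different Gibbs coupling. The construction in Step 5 gives two Föllmer martingales from $\mu$ to $\nu$ with different laws.
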